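\documentclass[letterpaper]{amsart}
\usepackage{times}
\usepackage{amssymb}

\let\P\relax
\newcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\DA}{D_{\mathcal A}}
\newcommand{\JA}{\mathcal{J}_{\mathcal A}}
\newcommand{\XA}{\mathcal{X}_{\mathcal A}}
\newcommand{\Jb}{\overline{\mathcal{J}}_{\mathcal A}}
\newcommand{\Xb}{\overline{\mathcal{X}}_{\mathcal A}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\tc}{\widetilde{\mathbf{c}}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\vo}{\mathbf{o}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\vs}{\mathbf{s}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vnu}{\boldsymbol{\nu}}

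\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{The Chiral Joint Image of an Arbitrary Camera Arrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The chiral joint image of an arrangement of $m$ finite cameras consists of the images of the points that lie in front of all of them. We give explicit biquadratic inequalities that cut its closure out of the joint image variety, with no assumption of general position. This settles the case left implicit by Agarwal, Pryhuber, Sinn and Thomas. We then show that, unless all centers coincide, the least possible number of inequalities equals the dimension of the span of the viewing directions. In particular, three always suffice. For biquadratic inequalities we determine the least number up to a constant factor, and show that it is at most $5m$.
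\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A physical camera sees only what lies on one side of its principal plane. This restriction is called chirality. The epipolar and trifocal equations do not detect it, so a tuple of image points can satisfy all of them and still not come from a visible point. To exclude such tuples one needs inequalities.

The systematic study of chirality goes back to Hartley \cite{Hartley}. Laveau and Faugeras \cite{LF} modeled it with oriented projective geometry, and in that setting Werner and Pajdla found matching constraints that restrict a correspondence to part of an epipolar line \cite{WP1,WP2}. Agarwal, Pryhuber, Sinn and Thomas \cite{APST} returned to ordinary projective geometry. They defined the \emph{chiral domain} $\DA\subseteq\P^3$ of an arrangement $\A=\{A_1,\dots,A_m\}$ and its image $\XA\subseteq(\P^2)^m$, the \emph{chiral joint image}. The closure $\Xb$ lies in the closure $\Jb$ of Triggs' joint image \cite{Triggs}, a variety whose equations are well understood \cite{APT,THP}. Their framework was later used to study the existence of two-view reconstructions \cite{PST}.

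The main theorem on the chiral joint image, \cite[Theorem~5]{APST}, concerns a set $C_\A$ defined by $3\binom m2$ biquadratic inequalities. For cameras in general position it says that $\Xb=\Jb\cap C_\A$. If a center in $\DA$ lies on the principal plane of another camera, or if the centers are collinear, it describes only the union of $\Xb$ with an exceptional set. The authors point out that stereo pairs and planar arrays are of this kind, and leave an explicit description open.

In this paper we give an explicit description of $\Xb$ for every arrangement with nonempty chiral domain (Theorem~\ref{thm:explicit}). The inequalities are still biquadratic and each depends on at most three cameras. Conditions on pairs of cameras cannot suffice. The example that shows this also shows that the general position hypothesis in \cite[Theorem~5]{APST} must be slightly strengthened. We allow cameras to share a center, and so cover polyhedral fields of view as well.

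We next ask how many inequalities are needed. Once a subset of a three-dimensional real variety is cut out by nonstrict inequalities, six of them suffice by the theorem of Br\"ocker and Scheiderer \cite[Section~10.4]{BCR}. We find the exact number for $\Xb$: if the centers are not all equal, it is the dimension $r\le 3$ of the span of the viewing directions (Theorem~\ref{thm:number}). For the finite part of $\DA$, which is a polyhedron in $\R^3$, the same number follows from the work of Gr\"otschel and Henk \cite{GH}, Averkov and Henk \cite{AH}, and Averkov and Br\"ocker \cite{AB}. Those results do not apply to $\Xb$. Passing to the images replaces each center by a projective plane and collapses a common baseline to a point, and the same $r$ inequalities must also decide membership there. Our proof combines a reduction technique of Averkov \cite{Av,AB} with a blow-up of $\P^3$.

Finally, we determine the least number of biquadratic inequalities within a factor of $16$, for each arrangement (Theorem~\ref{thm:biquadratic}). It is at most $5m$, it is at most $m+2$ for noncollinear cameras in general position, and linear growth cannot be avoided.

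Section~\ref{sec:background} fixes notation. The explicit description is proved in Section~\ref{sec:explicit}, and inequalities are counted in Section~\ref{sec:number}. After a summary in Section~\ref{sec:summary}, the four lemmas used along the way are proved in Section~\ref{sec:proofs}.

\section{Background and Notation}\label{sec:background}

All projective spaces are real, $\sim$ denotes equality up to a nonzero scalar, and a bar denotes Euclidean closure. We write points of $\R^4$ and $\P^3$ as $\vq=(\vx,w)$ with $\vx\in\R^3$.

A \emph{finite camera} is a matrix $A_i=\begin{bmatrix}G_i&\mathbf t_i\end{bmatrix}\in\R^{3\times4}$ with $\det G_i\ne0$. Its center is $\vc_i=(\tc_i,1)$, where $\tc_i=-G_i^{-1}\mathbf t_i$. Its principal ray $\vn_i\in\R^4$ is $\det G_i$ times the third row of $A_i$. The first three coordinates of $\vn_i$ form the \emph{viewing direction} $\vnu_i\neq0$. Put $\vn_\infty=(0,0,0,1)$, $\vnu_\infty=0$ and $I=\{1,\dots,m,\infty\}$. For $k\in I$ and $\vp=(\vp_1,\dots,\vp_m)\in(\P^2)^m$ we set
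\[
\ell_k(\vq)=\vn_k^\top\vq,\qquad d_{kj}=\ell_k(\vc_j),\qquad
\vb_{ij}=\tc_j-\tc_i,\qquad \va_i=G_i^{-1}\vp_i .
\]
Thus $d_{ii}=0$, $d_{\infty i}=1$ and $\vnu_i^\top\va_i=\det(G_i)p_{i3}$.

The \emph{chiral domain} $\DA$ is the closure in $\P^3$ of the set of points $(\vx,1)$ at which all $\ell_k$ are positive. Throughout, we assume that $\DA\ne\emptyset$ and that the centers are not all equal; see Remark~\ref{rem:frusta} for the excluded cases. The polyhedral cone
\[
Q=\{\vq\in\R^4:\ell_k(\vq)\ge0\text{ for all }k\in I\}
\]
then has dimension four, and $\DA$ is its projectivization. Equivalently, $\DA$ is given by $\ell_k\ell_l\ge0$ for all $k,l\in I$ \cite[Theorem~1]{APST}.

The map $\varphi_\A(\vq)=(A_1\vq,\dots,A_m\vq)$ is defined away from the centers. The \emph{joint image} is $\JA=\varphi_\A(\P^3)$ and the \emph{chiral joint image} is $\XA=\varphi_\A(\DA)$. If the centers are collinear, their line is the \emph{common baseline}, and $\varphi_\A$ maps it to a single point $\ve$. If they are not collinear, statements about $\ve$ and the common baseline are to be ignored.

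A \emph{form} is a polynomial that is homogeneous of even degree in each $\vp_i$, so that its sign is defined on $(\P^2)^m$. It is \emph{biquadratic} if it involves at most two of the $\vp_i$ and has degree two in each of these. Forms $f_1,\dots,f_N$ \emph{describe} $\Xb$ if
\[
\Xb=\{\vp\in\Jb: f_1(\vp)\ge0,\dots,f_N(\vp)\ge0\}.
\]

We also need the faces of $Q$. Let $\F\subseteq I$ contain one index for each facet, and let $\F_\vs=\{k\in\F:\ell_k(\vs)=0\}$ for $\vs\in\DA$. A \emph{vertex} is the point of $\P^3$ given by a one-dimensional face of $Q$. These are the points $\vs\in\DA$ with $|\F_\vs|\ge3$. Put
\[
r=\dim\operatorname{span}(\vnu_1,\dots,\vnu_m),\qquad h=\sum_{k\in\F}\ell_k .
\]
The lineality space of $Q$ has dimension $3-r$ and lies in $\{w=0\}$, and $h$ is positive on the rest of $Q$. So there are three possible shapes.
\begin{itemize}
\item If $r=1$, then $Q$ has two facets and there is no vertex.
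\item If $r=2$, then there is one vertex $\vo$, which is infinite, and $\DA$ is the union of the lines joining $\vo$ to the points of a convex polygon. The lines through the corners are the \emph{edges} of $\DA$.
\item If $r=3$, then $\DA$ is a three-dimensional polytope in the chart $h=1$.
\end{itemize}

\section{The Chiral Multiview Constraints}\label{sec:explicit}

We begin by recovering a world point from its images by polynomial formulas. Say that $\vq=(\vx,w)\ne0$ \emph{triangulates} $\vp$ if there are real numbers $\lambda_i$, possibly zero, with
\begin{equation}\label{eq:tri}
\vq=\lambda_i(\va_i,0)+w\vc_i\qquad(i=1,\dots,m).
\end{equation}
For a center $\vc$, let $E_\vc$ be the set of points of $\Jb$ triangulated by $\vc$. For $i\neq j$ define the $4\times3$ matrix
\[
T_{ij}(\vp)=\begin{pmatrix}\va_i\\0\end{pmatrix}(\vb_{ij}\times\va_j)^\top+\vc_i\,(\va_i\times\va_j)^\top ,
\]
which is bilinear in $\vp_i$ and $\vp_j$. For distinct centers, part (a) of the next lemma is known \cite[Proposition~1]{THP}, \cite[Theorem~4]{APST}. Part (b) rests on the cross product identities used in \cite[Lemma~7]{APST}.

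\begin{lemma}\label{lem:tri}\leavevmode
\begin{enumerate}
\item[(a)] A point $\vp$ lies in $\Jb$ if and only if some $\vq$ triangulates it and $\va_i\sim\va_j$ whenever $\vc_i=\vc_j$. In particular $\Jb$ is Zariski closed. For such $\vp$, if $\vq$ is not a center then $\vp=\varphi_\A(\vq)$, and if $\vq=\vc_j$ then $\vp=\lim_{t\to0}\varphi_\A(\vc_j+t(\va_j,0))$.
\item[(b)] If $\vq$ triangulates $\vp$, then there are vectors $\vz_{ij}\in\R^3$ with
\[
\va_i\times\va_j=w\vz_{ij},\qquad \vb_{ij}\times\va_j=\lambda_i\vz_{ij},\qquad \vb_{ij}\times\va_i=\lambda_j\vz_{ij},
\]
and $T_{ij}(\vp)=\vq\,\vz_{ij}^\top$. If $\vc_i\ne\vc_j$, then $\vz_{ij}=0$ if and only if $\va_i\sim\va_j\sim\vb_{ij}$.
\item[(c)] All $T_{ij}$ vanish at $\ve$. If $\vp\in\Jb$ and $\vp\ne\ve$, then for every $i$ there is a $j$ with $\vz_{ij}\ne0$. In particular, only one point of $\P^3$ triangulates $\vp$.
\end{enumerate}
\end{lemma}

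By part (b), every quadratic form $\Phi$ on $\R^4$ has a biquadratic counterpart in the images. Let $[\Phi]_{ij}(\vp)$ be the sum of the values of $\Phi$ on the three columns of $T_{ij}(\vp)$. Then
\begin{equation}\label{eq:lift}
[\Phi]_{ij}(\vp)=\Phi(\vq)\,\|\vz_{ij}\|^2\qquad\text{whenever $\vq$ triangulates $\vp$.}
\end{equation}
These forms test whether $\vq\in\DA$. They do not test the direction from which a center is approached, and they all vanish at $\ve$. One further family of inequalities takes care of both problems.

\begin{definition}\label{def:C}
For each camera $A_j$ let $N_j=\{k\in\{1,\dots,m\}:d_{kj}\le0\}$; note that $j\in N_j$. Let $C^*_\A\subseteq(\P^2)^m$ be defined by the inequalities
\begin{equation}\label{eq:I}
(\vnu_i^\top\va_i)\,(\vb_{ij}\times\va_j)^\top
\Big((\vnu_k^\top\va_i)\,\vb_{ij}\times\va_j+d_{ki}\,\va_i\times\va_j\Big)\ge0
\end{equation}
for all $i\ne j$ in $\{1,\dots,m\}$ and $k\in I$, together with
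\begin{equation}\label{eq:II}
(\vnu_k^\top\va_j)(\vnu_l^\top\va_j)\ge0
\end{equation}
for all $j\in\{1,\dots,m\}$ and $k,l\in N_j$.
\end{definition}

The left side of \eqref{eq:I} is $[\ell_i\ell_k]_{ij}$. By Lemma~\ref{lem:tri}(b), the cases $k=\infty$ and $k=j$ agree on $\Jb$ with
\begin{equation}\label{eq:old}
\begin{aligned}
\det(G_i)p_{i3}\,(\va_i\times\va_j)^\top(\vb_{ij}\times\va_j)&\ge0,\\
\det(G_i)\det(G_j)p_{i3}p_{j3}\,(\vb_{ij}\times\va_i)^\top(\vb_{ij}\times\va_j)&\ge0,
\end{aligned}
\end{equation}
which are the inequalities defining $C_\A$ in \cite{APST}.

\begin{theorem}\label{thm:explicit}
For every arrangement $\A$ of finite cameras with nonempty chiral domain,
\[
\Xb=\Jb\cap C^*_\A .
\]
\end{theorem}

\begin{proof}
Let $\vp=\varphi_\A(\vq)$, where $\vq\in Q$ is not a center. Then \eqref{eq:I} holds by \eqref{eq:lift}. For $k\in N_j$, applying $\ell_k$ to \eqref{eq:tri} gives
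\begin{equation}\label{eq:valid}
\lambda_j\,\vnu_k^\top\va_j=\ell_k(\vq)-w\,d_{kj}\ge\ell_k(\vq)\ge0 .
\end{equation}
Since $\lambda_j\ne0$, this proves \eqref{eq:II}. As $C^*_\A$ is closed, $\Xb\subseteq\Jb\cap C^*_\A$.

Conversely, let $\vp\in\Jb\cap C^*_\A$. Suppose first that $\vp\ne\ve$, and let $\vq$ triangulate $\vp$. For each camera $A_i$ choose $j$ with $\vz_{ij}\ne0$. Then \eqref{eq:lift} and \eqref{eq:I} give $\ell_i(\vq)\ell_k(\vq)\ge0$ for all $k\in I$. Hence $\vq\in\DA$. If $\vq$ is not a center, then $\vp\in\XA$.

If $\vq=\vc_j$, then $d_{kj}=0$ for $k\in N_j$ and $d_{kj}>0$ for all other $k\in I$. By \eqref{eq:II} we may choose the sign of $\va_j$ so that $\vnu_k^\top\va_j\ge0$ for all $k\in N_j$. Then $\vc_j+t(\va_j,0)\in Q$ for small $t>0$, and $\vp\in\Xb$ by Lemma~\ref{lem:tri}(a).

It remains to treat $\vp=\ve$. Write $\tc_i=\tc_1+t_i\vb$ with $\vb\ne0$, and put $\mu_i=\vnu_i^\top\vb$. Then $\va_i\sim\vb$ for all $i$, and along the baseline
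\[
\ell_i(\tc_1+t\vb,1)=\mu_i(t-t_i).
\]
Suppose that $\mu_i>0>\mu_j$. If $t_i\ge t_j$, then $d_{ij}=\mu_i(t_j-t_i)\le0$, so $i,j\in N_j$, and \eqref{eq:II} gives the contradiction $\mu_i\mu_j\ge0$. Therefore
\[
\max\{t_i:\mu_i>0\}<\min\{t_j:\mu_j<0\},
\]
where $\max\emptyset=-\infty$ and $\min\emptyset=\infty$. Every $t$ between these two values gives a point of $\DA$ on the baseline. All but finitely many of these points are not centers, so $\ve\in\XA$.
\end{proof}

The proof also describes $\XA$ itself.

\begin{corollary}\label{cor:X}
A point $\vp\in\Xb$ other than $\ve$ is triangulated by a point of $\DA$. It lies in $\XA$ if and only if for every $i$ some $\vb_{ij}\times\va_j$ is nonzero. The point $\ve$ lies in $\Xb$ if and only if it satisfies \eqref{eq:II}, and then it lies in $\XA$.
\end{corollary}

\begin{proof}
The center $\vc_i$ triangulates $\vp$ exactly when $\vb_{ij}\times\va_j=0$ for all $j$. The rest follows from the proof above and Lemma~\ref{lem:tri}(c).
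\end{proof}

\begin{remark}\label{rem:frusta}
A half-space whose boundary contains $\tc_i$ is the front of an auxiliary camera with center $\vc_i$, whose image point is a linear function of $\vp_i$. Since we allow repeated centers, our results therefore apply when each camera sees only a convex polyhedral cone, as it does with a rectangular sensor.

If all centers coincide, then $\Jb$ is a single $\P^2$ with coordinate $\va$, and $\Xb$ is the projectivization of $\{\va:\vnu_k^\top\va\ge0\text{ for all }k\}$. This set is cut out by \eqref{eq:II}, while \eqref{eq:I} is trivial, so Theorem~\ref{thm:explicit} holds in this case too. If $\DA$ is empty, then so is $\Xb$.
\end{remark}

The next two examples explain the shape of Definition~\ref{def:C}.

\begin{example}[Pairs of cameras do not suffice]\label{ex:three}
Let $A_1=\begin{bmatrix}I&\mathbf 0\end{bmatrix}$ and
\[
A_2=\begin{bmatrix}1&0&0&0\\0&-1&0&0\\0&0&-1&2\end{bmatrix},\qquad
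A_3=\begin{bmatrix}0&1&0&0\\0&0&1&-1\\1&0&0&1\end{bmatrix}.
\]
Then $\ell_1=x_3$, $\ell_2=2w-x_3$ and $\ell_3=x_1+w$. The centers $(0,0,0)$, $(0,0,2)$, $(-1,0,1)$ are not collinear, and each has positive depth in the other two cameras. The point $\vq=(0,0,1,0)$ has $\ell_1(\vq)\ell_2(\vq)=-1$, so $\vp=\varphi_\A(\vq)\notin\Xb$ by Corollary~\ref{cor:X}.

However, every pair $(\vp_i,\vp_j)$ lies in the chiral joint image of $\{A_i,A_j\}$. Indeed, $\vq$ is in the chiral domains of $\{A_1,A_3\}$ and $\{A_2,A_3\}$, and $(\vp_1,\vp_2)$ is also the image of $(0,0,1,1)\in\DA$. In particular $\vp\in\JA\cap C_\A$.
\end{example}

\begin{remark}
The general position hypothesis of \cite[Theorem~5]{APST} asks that no center in $\DA$ lie on the principal plane of another camera. It holds in Example~\ref{ex:three}, so that theorem and \cite[Lemma~1]{APST} need a correction. The correction is small. Suppose that $\vp\in\Jb\setminus\{\ve\}$ satisfies \eqref{eq:old} and is triangulated by $\vq\notin\DA$. By Lemma~\ref{lem:tri}, the first inequalities force $w=0$. The second force $\vq$ to lie on the line through two centers and on the principal plane of every camera off that line. There are finitely many such points, and none for generic cameras.
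\end{remark}

\begin{example}[The sets $N_j$ are needed]
Let $A_1=\begin{bmatrix}I&\mathbf 0\end{bmatrix}$, let $G_2$ have rows $(1,0,0)$, $(0,1,0)$, $(-1,0,1)$, and let $\tc_2=(1,0,\varepsilon)$. For $\varepsilon>0$ the whole plane $E_{\vc_2}=\{(1,0,\varepsilon)\}\times\P^2$ lies in $\Xb$. For $\varepsilon=0$ we have $N_2=\{1,2\}$, and only the part with $p_{23}(p_{21}+p_{23})\ge0$ remains. Hence no system of nonstrict inequalities whose coefficients are continuous in the cameras can describe $\Xb$ for all arrangements.
\end{example}

\section{The Number of Inequalities}\label{sec:number}

Definition~\ref{def:C} is far from economical, as the planar arrays mentioned in the introduction show.

\begin{example}
Suppose that all cameras have the same oriented principal plane. Then \eqref{eq:II} holds identically and $\DA=\{\ell_1\ell_\infty\ge0\}$. By Theorem~\ref{thm:explicit}, Lemma~\ref{lem:tri}(c) and \eqref{eq:lift}, the single inequality
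\[
\sum_{j=2}^m[\ell_1\ell_\infty]_{1j}(\vp)\prod_{k\ne1,j}\|\vp_k\|^2\ge0
\]
describes $\Xb$. For the stereo pair with $G_1=G_2=I$, $\vb_{12}=(1,0,0)$ and $\vp_i=(\xi_i,\eta,1)$, it reads $(\xi_1-\xi_2)(1+\eta^2)\ge0$: the disparity is nonnegative.
\end{example}

\subsection{Inequalities of Arbitrary Degree}

\begin{theorem}\label{thm:number}
Let $\A$ be an arrangement of finite cameras with nonempty chiral domain whose centers are not all equal. The least number of forms that describe $\Xb$ is
\[
r=\dim\operatorname{span}(\vnu_1,\dots,\vnu_m).
\]
In particular, three inequalities suffice for any number of cameras.
\end{theorem}

We work with regular functions in the sense of real algebraic geometry \cite[Sections~3.2 and~3.4]{BCR}. The map $\vy\mapsto\vy\vy^\top/\|\vy\|^2$ identifies a projective space with a compact algebraic subset of a Euclidean space. The same then holds for any Zariski closed subset $W$ of a product of projective spaces. A function on a Zariski open set $U\subseteq W$ is \emph{regular} if it is a quotient of two polynomials in these coordinates whose denominator has no zero on $U$. This property is local in the Zariski topology. A regular function on $\Jb$ has the same sign as a form: multiply it by the square of its denominator and by powers of the $\|\vp_i\|^2$. So for the upper bound it suffices to find $r$ regular functions.

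The next lemma adapts a theorem of Averkov \cite[Theorem~1.2]{Av}, see also \cite[Theorem~1.1]{AB}, in which the ambient space is $\R^d$ and $Z$ is finite. The proof follows his.

\begin{lemma}\label{lem:reduce}
Let $W$ be as above and let $X\subseteq W$ be compact and semialgebraic. Suppose that $X=U\cap\{g_1\ge0,\dots,g_s\ge0\}$ for regular functions $g_i$ on $W$ and a Euclidean open set $U$. Let $1\le n\le s$. Assume that at most $n$ of the $g_i$ vanish at any point of $X$, and that the set $Z$ of points of $X$ where exactly $n$ vanish is Zariski closed in $W$. Then there are regular functions $f_1,\dots,f_n$ on $W$ with
\[
X=\{f_1\ge0,\dots,f_n\ge0\},\qquad X\cap\{f_n=0\}=Z,
\]
and with $f_1=g_1\cdots g_s$ if $n\ge2$.
\end{lemma}

Many facets can meet at a vertex, so we apply this lemma after blowing up. Blowing up the centers is the standard way to resolve $\varphi_\A$, see \cite{LVM}, and strict transforms of polytopes are studied for other purposes in \cite{BEPV}.

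Let $S\subset\P^3$ consist of the centers and the vertices. For $\vs\in S$ choose a linear map $\pi_\vs\colon\R^4\to\R^3$ with kernel $\R\vs$, taking $\pi_\vc(\vx,w)=\vx-w\tc$ for a center $\vc$. The blow-up of $\P^3$ at $S$ is
\[
Y=\big\{(\vq,(\vy_\vs)_{\vs\in S})\in\P^3\times(\P^2)^S:\ \pi_\vs\vq\times\vy_\vs=0\text{ for all }\vs\in S\big\}.
\]
The projection $\beta\colon Y\to\P^3$ is an isomorphism over $\P^3\setminus S$, and $\beta^{-1}(\vs)$ is a projective plane with coordinate $\vy_\vs$. Let $\widetilde D$ be the closure of $\beta^{-1}(\DA\setminus S)$.

\begin{lemma}\label{lem:blowup}
There are regular functions $f_1,\dots,f_r$ on $Y$ with $\widetilde D=\{f_1\ge0,\dots,f_r\ge0\}$. If $r\ge2$, they can be chosen so that, for every center $\vc$, the coordinate $\vy_\vc$ maps their common zero set onto a finite union of points and lines. If $r=3$, the fiber over each vertex contains a point near which $\widetilde D$ is an orthant in analytic coordinates on $Y$.
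\end{lemma}

The lower bound uses a local version of an argument of Gr\"otschel and Henk \cite[Proposition~2.1]{GH}.

\begin{lemma}\label{lem:lower}
Let $K\subseteq\R^d$ be a $d$-dimensional polyhedral cone whose lineality space has codimension $n$. If $K$ agrees with $\{f_1\ge0,\dots,f_N\ge0\}$ in an open ball around $0$, where the $f_i$ are real analytic on the ball, then $N\ge n$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:number}]
Define $\kappa\colon Y\to(\P^2)^m$ by $\vp_i=G_i\vy_{\vc_i}$. The point $\vq$ triangulates $\kappa(\vq,\vy)$, so $\kappa$ maps into $\Jb$. It equals $\varphi_\A\circ\beta$ over $\P^3\setminus S$. Since $\widetilde D$ is compact and $\DA\setminus S$ is dense in $\DA$, we have $\kappa(\widetilde D)=\Xb$.

Let $\Sigma$ be the finite set consisting of $\ve$ and the points $\varphi_\A(\vv)$, where $\vv$ is a vertex that is not a center. Every point of $\Sigma$, except possibly $\ve$, lies in $\Xb$. Over $\Jb\setminus\Sigma$ the map $\kappa$ has a regular inverse. Indeed, by Lemma~\ref{lem:tri}, $\vq$ is any nonzero column of any $T_{ij}(\vp)$, while $\vy_{\vc_i}=\va_i$, and $\vy_\vv=\pi_\vv\vq$ for the remaining $\vv\in S$.

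\smallskip
\noindent\emph{Upper bound.} Take $f_1,\dots,f_r$ from Lemma~\ref{lem:blowup}, and let $Z_0$ be their common zero set. On $\Jb\setminus\Sigma$ write $f_i\circ\kappa^{-1}=P_i/R_i$, where $P_i$ and $R_i$ are regular on $\Jb$ and $R_i$ has no zero outside $\Sigma$. Let $\tau\ge0$ be a regular function on $\Jb$ with zero set $\Sigma$, and put $F_i=\tau P_iR_i$. Then, in $\Jb$,
\[
\{F_1\ge0,\dots,F_r\ge0\}=\Xb\cup\Sigma,\qquad
\{F_1=\dots=F_r=0\}=\kappa(Z_0)\cup\Sigma .
\]
This proves the upper bound, unless the centers are collinear and $\ve\notin\Xb$.

In that case we must remove $\ve$ without adding an inequality. By Corollary~\ref{cor:X}, $\ve$ violates \eqref{eq:II} for some $j,k,l$. By \eqref{eq:valid}, the left side of this inequality is positive at the image of an interior point of $Q$. So it takes both signs, $\vnu_k$ and $\vnu_l$ are linearly independent, and $r\ge2$.

Let $Z=\kappa(Z_0)\cup(\Sigma\setminus\{\ve\})$, which is the set of common zeros of the $F_i$ in $\Xb$. By Lemma~\ref{lem:blowup}, its projection $L$ to the $j$th image plane is a finite union of points and lines. The inequality violated by $\ve$ involves only $\vp_j$ and holds on $Z$, so the $j$th coordinate of $\ve$ is not in $L$. Hence
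\[
Z=\{\vp\in\Jb:F_1(\vp)=\dots=F_r(\vp)=0,\ \vp_j\in L\}
\]
is Zariski closed. Now Lemma~\ref{lem:reduce}, with $W=\Jb$, $U=\Jb\setminus\{\ve\}$, $g_i=F_i$ and $s=n=r$, gives $r$ regular functions that cut out $\Xb$.

\smallskip
\noindent\emph{Lower bound.} Suppose that $N$ forms describe $\Xb$. Choose a point $\vs$ in the relative interior of a face of $Q$ of codimension $r$, not on the common baseline, and not a center if $r\le2$. This is possible: for $r=1$ the faces in question project onto planes, for $r=2$ onto at least three different lines, and for $r=3$ onto the vertices, which span $\P^3$.

If $\vs$ is not a center, then for $\vq$ near $\vs$ we have $\varphi_\A(\vq)\in\Xb$ if and only if $\vq\in\DA$, by Corollary~\ref{cor:X}. In an affine chart centered at $\vs$, the set $\DA$ is locally a polyhedral cone whose lineality space has codimension $r$. Pulling the forms back by $\varphi_\A$, Lemma~\ref{lem:lower} gives $N\ge r$.

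If $\vs$ is a center, then $r=3$, $\vs$ is a vertex, and the centers are not collinear. By uniqueness of triangulation, $\beta^{-1}(\vs)$ does not meet $\kappa^{-1}(\Sigma)$. So the pullbacks of the forms by $\kappa$ cut out $\widetilde D$ near this fiber. Lemmas~\ref{lem:blowup} and~\ref{lem:lower} give $N\ge3$.
\end{proof}

\subsection{Biquadratic Inequalities}

The proof of Theorem~\ref{thm:number} gives no bound on degrees. For biquadratic forms the count is governed by two numbers. Let $\alpha=|\F|$, so that $2\le\alpha\le m+1$. Call a center $\vc$ \emph{split} if $E_\vc$ meets $\Xb$ but is not contained in it, and let $\gamma\le m$ be the number of distinct split centers.

\begin{theorem}\label{thm:biquadratic}
Let $\A$ be as in Theorem~\ref{thm:number}. The least number $N$ of biquadratic forms that describe $\Xb$ satisfies
\[
\max\Big(\frac\alpha4,\frac\gamma2\Big)\le N\le3\alpha+2\gamma-3\le5m .
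\]
If $\gamma=0$, then $N\le\alpha+1\le m+2$.
\end{theorem}

By Theorem~\ref{thm:explicit}, $\gamma=0$ if the centers are not collinear and no center in $\DA$ lies on the principal plane of another camera. On the other hand, if the centers are distinct points of a sphere and the cameras look at its midpoint, then every principal plane is a facet. So $N\ge m/4$ for this arrangement and all nearby ones.

\begin{proof}
\emph{Lower bound.} A form that involves no camera centered at $\vc$ has constant sign on $E_\vc$. So each split center occurs in some form, and $2N\ge\gamma$.

Next, substitute $\vp_i=A_i\vq$ and discard the forms that become zero. The others have degree at most four in $\vq$. By Corollary~\ref{cor:X} they cut out $\DA$ away from the centers and the common baseline. A general point of a facet is a boundary point of $\DA$, so their product vanishes there. The product is thus divisible by $\ell_k$ for each $k\in\F$, and $4N\ge\alpha$.

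\smallskip
\noindent\emph{Upper bound.} Real numbers $y_k$ with sum $y$ are all nonnegative or all nonpositive if and only if
\begin{equation}\label{eq:sum}
y_k(y-y_k)\ge0\quad\text{for all }k,
\end{equation}
since \eqref{eq:sum} says that each $y_k$ lies between $0$ and $y$. Number the cameras so that $\vc_1\ne\vc_2$, and start with the $\alpha$ inequalities
\[
[\ell_k(h-\ell_k)]_{12}\ge0\qquad(k\in\F).
\]
These, and all inequalities added below, hold on $\Xb$. Let $\vp\in\Jb$ satisfy them and let $\vq$ triangulate $\vp$. If $\vz_{12}\ne0$, then $\vq\in\DA$. If $\vz_{12}=0$, then $\va_1\sim\vb_{12}$ and $\vq$ lies in the plane $B=\operatorname{span}(\vc_1,\vc_2)\subset\R^4$. We deal with these points in three cases.

\smallskip
\noindent\textit{Case 1: the centers are not collinear.} Say $\vc_3\notin B$. In suitable linear coordinates $(\xi,\eta)$ on $B$, the cone $R=Q\cap B$ is a half-plane, the nonnegative quadrant, a ray or line in $\{\xi=0\}$, or the origin. Accordingly, $R\cup-R$ is the set where $0$, $\xi\eta$, $-\xi^2$ or $-\xi^2-\eta^2$ is nonnegative. Each of these is a sum of products of two linear forms that are nonnegative on $R$. By Farkas' lemma, such linear forms are restrictions of nonnegative combinations of the $\ell_k$. So there is a quadratic form $\Phi$ that is nonnegative on $Q$ and negative on $B\setminus(Q\cup-Q)$. Add $[\Phi]_{13}\ge0$. If $\va_1\sim\vb_{12}$, then $\vz_{13}\ne0$, and this inequality forces $\vq\in\DA$.

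\smallskip
\noindent\textit{Case 2: the centers are collinear and $\ve\notin\Xb$.} Then $\ve$ violates an inequality \eqref{eq:II}, and we may choose the numbering so that it has $j=1$. Add this inequality. It excludes every $\vp$ with $\va_1\sim\vb_{12}$.

\smallskip
\noindent\textit{Case 3: the centers are collinear and $\ve\in\Xb$.} If $\vz_{12}=0$ and $\vp\ne\ve$, then $\vq$ is a center $\vc_j$ and $\va_j\not\sim\vb_{12}$. Hence $\vz_{ji}\ne0$ whenever $\vc_i\ne\vc_j$. For each distinct center $\vc_j\notin\DA$, choose such an $i$ and a $k$ with $d_{kj}<0$, and add $[\ell_k\ell_\infty]_{ji}\ge0$. This excludes $E_{\vc_j}\setminus\{\ve\}$. Each such center is split.

\smallskip
In all cases, a remaining point outside $\Xb$ must be triangulated by a center $\vc=\vc_j\in\DA$. As in the proof of Theorem~\ref{thm:explicit}, a point of $E_\vc$ lies in $\Xb$ if and only if the numbers $\vnu_k^\top\va_j$, $k\in\F_\vc$, are all nonnegative or all nonpositive. By \eqref{eq:II} this condition holds on all of $\Xb$. It is vacuous if $|\F_\vc|\le1$. Otherwise $\vc$ is split, because two facets through a finite point have independent vectors $\vnu_k$. The condition takes one inequality if $|\F_\vc|=2$. If $\vc$ is a vertex, it takes $|\F_\vc|$ inequalities of the shape \eqref{eq:sum}.

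Let $v$ be the number of distinct centers that are vertices. If $v>0$, then $\DA$ is a polytope, and the incidences between these vertices and the facets form a simple planar bipartite graph on $v+\alpha$ nodes. So there are at most $2v+2\alpha-4$ incidences. This bound also holds for $v=0$. Every other split center costs at most one inequality, so
\[
N\le\alpha+1+(\gamma-v)+(2v+2\alpha-4)\le3\alpha+2\gamma-3 .
\]
If $\gamma=0$, at most $\alpha+1$ inequalities were used.
\end{proof}

\section{Summary}\label{sec:summary}

The closure of the chiral joint image is cut out of the joint image variety by explicit biquadratic inequalities, whatever the position of the cameras. One family tests the triangulated point. The other lives in single views and controls the planes over the centers and the image of a common baseline. Each inequality depends on at most three cameras, and conditions on pairs of cameras are not enough.

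If the centers are not all equal, the least number of inequalities is one for parallel viewing directions, two for directions that span a plane, and three otherwise. Our proof of this is an existence proof and does not bound the degrees. The least number of biquadratic inequalities is determined up to a constant factor, and grows linearly with the number of cameras in the worst case.

\section{Technical Proofs}\label{sec:proofs}

\subsection*{Proofs from Section~\ref{sec:explicit}}

\begin{proof}[Proof of Lemma~\ref{lem:tri}]
(a) A triangulating point exists if and only if the linear system $\va_i\times(\vx-w\tc_i)=0$, $i=1,\dots,m$, has a nonzero solution. This is a rank condition. So the conditions in (a) define a Zariski closed set, which contains $\JA$ and hence $\Jb$.

Conversely, suppose that they hold. If $\vq$ is not a center, then all $\lambda_i$ are nonzero and $A_i\vq=\lambda_i\vp_i$. If $\vq=\vc_j$, then
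\[
G_i^{-1}A_i\big(\vc_j+t(\va_j,0)\big)=\vb_{ij}+t\va_j .
\]
For $\vc_i\ne\vc_j$ this tends to $\vb_{ij}\sim\va_i$ as $t\to0$. For $\vc_i=\vc_j$ it equals $t\va_j\sim\va_i$. So $\vp\in\Jb$.

(b) From \eqref{eq:tri} we get $\lambda_i\va_i-\lambda_j\va_j=w\vb_{ij}$. Cross products with $\va_j$, $\va_i$ and $\vb_{ij}$ give
\begin{gather*}
\lambda_i\,\va_i\times\va_j=w\,\vb_{ij}\times\va_j,\qquad
\lambda_j\,\va_i\times\va_j=w\,\vb_{ij}\times\va_i,\\
\lambda_i\,\vb_{ij}\times\va_i=\lambda_j\,\vb_{ij}\times\va_j .
\end{gather*}
Since $\vq\ne0$, we have $(\lambda_i,w)\ne(0,0)$. The first identity therefore gives a vector $\vz_{ij}$ with $\va_i\times\va_j=w\vz_{ij}$ and $\vb_{ij}\times\va_j=\lambda_i\vz_{ij}$. By the other two, both $w$ and $\lambda_i$ annihilate $\vb_{ij}\times\va_i-\lambda_j\vz_{ij}$, so this vector is zero. Now \eqref{eq:tri} gives $T_{ij}(\vp)=\vq\vz_{ij}^\top$. Finally, $\vz_{ij}=0$ if and only if all three cross products vanish.

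(c) At $\ve$ all $\va_i$ and $\vb_{ij}$ are parallel, so $T_{ij}=0$. Conversely, fix $i$ and suppose that $\vz_{ij}=0$ for all $j\neq i$. By (b), $\va_i\sim\va_j\sim\vb_{ij}$ whenever $\vc_j\ne\vc_i$. By (a), $\va_j\sim\va_i$ for the other $j$. So all centers lie on a line whose direction is that of every $\va_j$, which means that $\vp=\ve$. For $\vp\ne\ve$, the point $\vq$ is thus the column space of a nonzero matrix $T_{ij}(\vp)$.
\end{proof}

\subsection*{Proofs from Section~\ref{sec:number}}

\begin{proof}[Proof of Lemma~\ref{lem:reduce}]
Define regular functions $\sigma_k$ by $\prod_{i=1}^s(t+g_i)=\sum_{k=0}^s\sigma_kt^k$. At a point of $X$ where exactly $j$ of the $g_i$ vanish, $\sigma_k=0$ for $k<j$ and $\sigma_k>0$ for $k\ge j$. Hence $X\cap\{\sigma_{n-1}=0\}=Z$, and
\[
U'=U\cap\{\sigma_n>0,\dots,\sigma_s>0\}
\]
is an open neighborhood of $X$. A monic polynomial with nonnegative coefficients has no positive root. Therefore
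\begin{equation}\label{eq:local}
X=U'\cap\{\sigma_0\ge0,\dots,\sigma_{n-1}\ge0\}.
\end{equation}

Let $\zeta\ge0$ be a regular function on $W$ with zero set $Z$. The \L ojasiewicz inequality \cite[Corollary~2.6.7]{BCR} states that if $f,g$ are continuous semialgebraic functions on a compact semialgebraic set and $g$ vanishes wherever $f$ does, then $|g|^M\le c|f|$ for some positive integer $M$ and constant $c$. So there are $M\geq 1$ and $\varepsilon>0$ with $\varepsilon\zeta^M\le\sigma_{n-1}/2$ on $X$. By the Stone--Weierstrass theorem there is a regular function $\psi$ with $|\psi|\le1$ on $X$ and $\psi\ge2$ on $W\setminus U'$.

Put $f_i=\sigma_{i-1}$ for $i<n$, and
\[
f_n=\sigma_{n-1}-\varepsilon\zeta^M\psi^{2M'} .
\]
On the compact set $W\setminus U'$ the function $\zeta$ has a positive lower bound, so $f_n<0$ there when $M'$ is large. Moreover $f_n\le\sigma_{n-1}$ on $W$, and $f_n\ge\sigma_{n-1}/2$ on $X$. Together with \eqref{eq:local}, this proves the lemma.
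\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:blowup}]
A linear form $\ell$ that vanishes at $\vs\in S$ factors through $\pi_\vs$, and we write $\ell(\vy_\vs)$ for the induced form. For two such forms,
\begin{equation}\label{eq:regular}
\frac{\ell(\vq)\ell'(\vq)}{\|\pi_\vs\vq\|^2}=\frac{\ell(\vy_\vs)\ell'(\vy_\vs)}{\|\vy_\vs\|^2},
\end{equation}
so the left side extends to a regular function on $Y$. For $\vs\in S\cap\DA$ we have
\begin{equation}\label{eq:fiber}
\widetilde D\cap\beta^{-1}(\vs)=\{\vy_\vs:\ell_k(\vy_\vs)\ell_l(\vy_\vs)\ge0\text{ for all }k,l\in\F_\vs\}.
\end{equation}
The inclusion $\subseteq$ follows from \eqref{eq:regular} by continuity. For the other, represent $\vs$ by a vector in $Q$ and write $\vy_\vs\sim\pi_\vs\vu$ with $\ell_k(\vu)\ge0$ for $k\in\F_\vs$. Then $\vs+t\vu\in Q$ for small $t>0$, and the lifts of these points tend to $\vy_\vs$.

Call a center $\vc\in\DA$ an \emph{edge center} if $|\F_\vc|=2$. Let $D'$ be the union of $\widetilde D$ and the fibers over the edge centers. It is compact and semialgebraic. By \eqref{eq:fiber}, it agrees with $\beta^{-1}(\DA)$ away from the fibers over the vertices. We first cut out $D'$ by $r$ functions.

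\smallskip
\noindent\textit{Case $r=1$.} Let $\F=\{k,l\}$. There are no vertices. There are no edge centers either, as the two facets meet at infinity. So $\widetilde D=\beta^{-1}(\DA)$, and $f_1=\ell_k\ell_l/\|\vq\|^2$ proves the lemma.

\smallskip
\noindent\textit{Case $r=2$.} All $\ell_k$ vanish at the vertex $\vo$. They define a polygon $P$ in the chart $h=1$ of the plane with coordinate $\vy_\vo$, whose sides correspond to $\F$. By \eqref{eq:fiber}, $D'=\{\vy_\vo\in P\}$. On the open set $h(\vy_\vo)\ne0$, it is cut out by the regular functions
\[
g_k=\frac{h\,\ell_k}{\|\pi_\vo\vq\|^2}\qquad(k\in\F).
\]
At most two of them vanish at a point of $D'$. Exactly two vanish on the Zariski closed set $Z$ where $\vy_\vo$ is a corner of $P$. So Lemma~\ref{lem:reduce} applies to $D'$ with $n=2$.

\smallskip
\noindent\textit{Case $r=3$.} For a vertex $\vv$ let $h_\vv=\sum_{k\in\F_\vv}\ell_k$. This form is positive on $Q$ except on the ray of $\vv$. For each vertex $\vv$ and each $k\in\F$ put
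\[
g_\vv=\frac{h\,h_\vv}{\|\vq\|^2},\qquad
g_k=\frac{h\,\ell_k}{\|\vq\|^2}\prod_{\vv':\,k\in\F_{\vv'}}\frac{h\,h_{\vv'}}{\|\pi_{\vv'}\vq\|^2},
\]
where the product runs over vertices. These functions are regular on $Y$. Indeed, along the fiber over a vertex $\vv$ with $k\in\F_\vv$, the factor $\ell_kh_\vv/\|\pi_\vv\vq\|^2$ is regular by \eqref{eq:regular}, and no other denominator vanishes. We check that they cut out $D'$ near each of its points.

Consider first a point of $D'$ that does not lie over a vertex. Nearby, all $g_\vv$ are positive and $g_k$ has the sign of $h\ell_k$. So the functions cut out $\beta^{-1}(\DA)$ locally, and at most two of them vanish at the point.

Now consider a point of $D'$ over a vertex $\vv$, scaled so that $h(\vv)=1$. The forms $\ell_k$, $k\in\F_\vv$, have no common zero on the fiber, so \eqref{eq:fiber} gives $h_\vv(\vy_\vv)\ne0$. Near the point, $Y$ therefore has analytic coordinates $(t,\vu)$ given by
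\[
\vq=\vv+t\vu,\qquad \vy_\vv=\pi_\vv\vu,\qquad \vu\in H=\{h=0,\ h_\vv=1\}.
\]
The vertex figure $P_\vv=\{\vu\in H:\ell_k(\vu)\ge0\text{ for }k\in\F_\vv\}$ is a polygon whose sides correspond to $\F_\vv$. For small $t\ne0$ we have $\vq\in\DA$ if and only if $t\ell_k(\vu)\ge0$ for all $k\in\F_\vv$. These numbers sum to $t$, so this means that $t>0$ and $\vu\in P_\vv$. Hence, locally,
\[
D'=\widetilde D=\{t\ge0,\ \vu\in P_\vv\}.
\]
In these coordinates $g_\vv$ is a positive multiple of $t$, and $g_k$ is a positive multiple of $\ell_k(\vu)$ for $k\in\F_\vv$. All the other functions are positive. So the functions again cut out $D'$ locally. At most three vanish at the point, and three vanish only if $\vu$ is a corner of $P_\vv$. At such a point $\widetilde D$ is locally an orthant, which proves the last claim of the lemma. These points form a finite set $Z$, so Lemma~\ref{lem:reduce} applies to $D'$ with $n=3$.

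\smallskip
\noindent\textit{From $D'$ to $\widetilde D$.} For $r\in\{2,3\}$ we now have $D'=\{f_1\ge0,\dots,f_r\ge0\}$, where $f_1$ is the product of all the functions $g$, and $D'\cap\{f_r=0\}=Z$. Let $\vc$ be an edge center with $\F_\vc=\{k,l\}$. Then $f_1$ is the product of $\ell_k\ell_l/\|\vq\|^2$ and a function of $\vq$ that is regular away from the vertices and positive at $\vc$. By \eqref{eq:regular},
\[
f_1^*=f_1\prod_{\text{edge centers }\vc}\frac{\|\vq\|^2}{\|\pi_\vc\vq\|^2}
\]
is regular on $Y$. On $\beta^{-1}(\vc)$ it has the sign of $\ell_k(\vy_\vc)\ell_l(\vy_\vc)$, and off the fibers over the edge centers it has the sign of $f_1$. By \eqref{eq:fiber}, the functions $f_1^*,f_2,\dots,f_r$ cut out $\widetilde D$.

Their common zero set is $Z\cap\{f_1^*=0\}$. For $r=3$ it is finite. For $r=2$, the set $Z$ is the union of the fibers over the edge centers and the curves $\widetilde L=\overline{\beta^{-1}(L\setminus S)}$, where $L$ runs over the edges of $\DA$. The function $f_1^*$ vanishes on each $\widetilde L$, and its zero set in each of these fibers is a pair of lines. Any coordinate $\vy_\vc$ maps $\widetilde L$, or a line in a fiber, onto a point or a line. This completes the proof.
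\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
We use induction on $n$, the case $n=0$ being trivial. If $n\ge1$, then $K$ has a facet $K'$, which spans a hyperplane $H$. Discard the $f_i$ that vanish identically. A point where all the others are positive is interior to $K$, so their product vanishes on the part of $K'$ in the ball. By analyticity, one of them vanishes on the whole intersection of $H$ with the ball. The remaining functions, at most $N-1$ in number, cut out $K'$ in $H$ near $0$. The cone $K'$ has the same lineality space as $K$, and this space has codimension $n-1$ in $H$. Hence $N-1\ge n-1$.
\end{proof}

\end{document}
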